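\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Fr}{\mathsf F}
\newcommand{\eE}{\mathscr E}
\newcommand{\eL}{\mathscr L}
\newcommand{\Ox}{\mathscr O_X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\hZ}{\widehat Z}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\title{Finiteness of Frobenius summands on $\Gr(3,n)$ and $\SL_4/B$}
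\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the Grassmannian $\Gr(3,n)$ over an algebraically closed field of characteristic $p\geq 2n-1$, and let $\Fr$ be its absolute Frobenius morphism. We prove that $X$ has globally finite $F$-representation type: only finitely many indecomposable bundles occur as summands of the pushforwards $\Fr^r_*\Ox$, $r\geq1$. The same holds when $\Ox$ is replaced by any homogeneous vector bundle defined over a finite field. We also prove that all flag varieties of $\SL_4$ have globally finite $F$-representation type for $p\geq7$. Both results come from a sharp bound on the weights of Frobenius summands on an arbitrary $G/P$.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Fix an algebraically closed field $K$ of characteristic $p>0$, a simple, simply connected algebraic group $G$ over $K$, and a parabolic subgroup $P$. Put $X=G/P$ and write $\Fr$ for the absolute Frobenius of $X$. We say that a vector bundle $\eE$ on $X$ has \emph{finite $F$-type} if the indecomposable direct summands of all the bundles $\Fr^r_*\eE$, $r\geq0$, fall into finitely many isomorphism classes. When $\Ox$ has this property, $X$ is said to have \emph{globally finite $F$-representation type} (GFFRT).

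F.\ Rączka \cite{R1} determined the summands of rank one of $\Fr^r_*\eL$ for every line bundle $\eL$, and asked which flag varieties are GFFRT \cite[Remark 4.3]{R1}. Among Grassmannians the answer was known for projective spaces and, by the work of Raedschelders--\v Spenko--Van den Bergh \cite{RSV1,RSV2}, for $\Gr(2,n)$. To our knowledge it was open already for $\Gr(3,6)$. We settle the case of three-planes, for all $n$ and all $p\geq 2n-1$.

\medskip
To state the results, write $\eL^P(M)$ for the homogeneous bundle attached to a $P$-module $M$. Modules are finite dimensional unless the contrary is clear, and $G$ and $P$ carry their split $\FF_p$-structures.

\begin{thm}\label{GrassmannianThm}
Let $X=\Gr(3,n)$, where $n\geq4$ and $p\geq2n-1$. If $M$ is a $P$-module defined over a finite field, then $\eL^P(M)$ has finite $F$-type. In particular, every line bundle on $X$ has finite $F$-type, and $X$ is GFFRT.
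\end{thm}

The method also applies to a full flag variety of rank three.

\begin{thm}\label{SL4Thm}
Let $X=\SL_4/P$, where $P$ is any parabolic subgroup and $p\geq7$. Then every globally generated line bundle on $X$ has finite $F$-type. In particular, $X$ is GFFRT.
\end{thm}

\begin{rmk}
These theorems bear on the multiplicity problem raised in \cite{R1}. Let $\eE$ be a bundle covered by one of them, and let $\eE_1,\dots,\eE_s$ be the indecomposable summands of its pushforwards. Every $\Fr_*\eE_i$ is a sum of copies of the $\eE_j$, so the multiplicities in $\Fr^r_*\eE$ are governed by the powers of one integer matrix. Hence the multiplicity of every summand, of rank one or not, has a rational generating function in $r$. By the projection formula, so does $\dim H^i(X,\eE\otimes\Fr^{r*}\mathscr G)$ for every coherent sheaf $\mathscr G$ and every $i$.
\end{rmk}

Both proofs rest on a result about arbitrary flag varieties. Choose a maximal torus and a Borel subgroup $T\subset B\subset P$. Let $W$ be the Weyl group, $h$ the Coxeter number, $S$ the set of simple roots, and $\rho$ the sum of the fundamental weights $\omega_\alpha$. For a dominant weight $\nu$ and a subset $J\subset S$ put
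\[
\Pi(\nu)=\{\gamma\in X(T): w\gamma\leq\nu\text{ for all }w\in W\},\qquad
\omega_J=\sum_{\alpha\in J}\omega_\alpha,\qquad \nu_J=\rho-\omega_J.
\]
Let $\cC_J$ be the category of $P$-modules all of whose weights $\eta$ satisfy $\eta+\rho\in\Pi(\nu_J)$.

\begin{thm}\label{WeightThm}
Assume that $p\geq2h-1$, and let $M$ be a $P$-module. For $r\gg0$ the bundle $\Fr^r_*\eL^P(M)$ is a direct sum of bundles $\eL^P(N)$, where each $N$ belongs to some $\cC_J$. For $\Fr^r_*\Ox$ this holds for all $r\geq1$.
\end{thm}

\begin{rmk}
By \cite[Example 4.2]{R1}, the rank one summands of $\Fr^r_*\mathscr O_{G/B}$ are the line bundles $\eL^B(-\omega_J)$. Thus the bound is attained for every $J$.
\end{rmk}

\begin{rmk}
We do not answer Rączka's question in full. Our theorems do not cover the series $\Gr(k,n)$ with $k\geq4$, nor small primes, and they do not list the summands. We also do not prove that the Plücker ring of $\Gr(3,n)$ has finite $F$-representation type. That would require one finite list, up to twist, for all line bundles at once.
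\end{rmk}

\section{Motivation}\label{Motivation}

Finite $F$-representation type was introduced by Smith--Van den Bergh \cite{SV} in their study of rings of differential operators. On flag varieties, finiteness has mostly been obtained by finding all the summands. On projective spaces they are line bundles. On quadrics they are line bundles and twisted spinor bundles, see A.\ Langer \cite{La} and P.\ Achinger \cite{Ac}. For $\Gr(2,n)$ and $p\geq\max\{n-2,3\}$ they were found in \cite{RSV1,RSV2} through the invariant theory of $\SL_2$, and J.\ Lyle \cite{Ly} has recently computed the multiplicities for the Plücker ring. These computations depend on detailed knowledge of the tilting modules and Frobenius kernel cohomology of $\SL_2$.

Another approach is through the vanishing of the higher self-extensions of $\Fr^r_*\Ox$. It was proved by B.\ Haastert \cite{Haa} for $\SL_3/B$, and by A.\ Samokhin \cite{Sa1} for $\mathrm{Sp}_4/B$ in odd characteristic. This vanishing fails already for $\Gr(2,4)$, see \cite{R2}. For some further flag varieties of small rank the first pushforward $\Fr_*\Ox$ is known \cite{Ka,Sa2}. However, the case of $\Gr(2,n)$ shows that new summands can appear for $r\geq2$.

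\medskip
Like the authors of \cite{RSV2}, we push forward one step at a time, but we never compute a summand. The bundle $\Fr_*\eL^P(M)$ splits into pieces, each of which depends only on the part of $M$ lying in one linkage class. That part is a module over a finite dimensional algebra. Theorem \ref{WeightThm} makes the relevant algebras small. For $\Gr(3,n)$ their modules are complexes and double complexes of vector spaces. For $\SL_4/B$ we meet systems of subspaces indexed by Bruhat orders. In both cases there are only finitely many indecomposable objects.

Several ingredients are well known. The description of $\Fr_*\eL^P(M)$ by induction to $G_1P$ is used in \cite{Haa,KY,Ka}. Splitting Frobenius pushforwards by means of projective $G_1$-modules is familiar from the theory of Bezrukavnikov--Mirković--Rumynin \cite{BMR}. Homogeneous bundles were studied as representations of quivers by Bondal--Kapranov \cite{BK} and Ottaviani--Rubei \cite{OR}. The Bruhat order enters through a theorem of P.\ Polo \cite{Po}.

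\section{Preliminaries on flag varieties and posets}\label{Preliminaries}

Our conventions are those of \cite{Ja}. In particular, the roots of $B$ are negative, and $w\cdot\mu=w(\mu+\rho)-\rho$. We write $P=L_IU_I$ for the Levi decomposition, where $I\subset S$. From now on we assume that
\[
p\geq2h-1.
\]
Let $|\cdot|$ be a $W$-invariant Euclidean norm on $X(T)\otimes\mathbb R$, and let $\|\gamma\|$ be the maximum of $\langle\gamma,\alpha^\vee\rangle$ over all roots $\alpha$. This is a second $W$-invariant norm, and $\|\rho\|=h-1$. Since $\Pi(\nu)$ lies in the convex hull of $W\nu$, we have
\begin{equation}\label{Norms}
|\gamma|\leq|\nu_J|,\qquad \|\gamma\|\leq h-1\qquad(\gamma\in\Pi(\nu_J)).
\end{equation}

Let $\nu$ be dominant. The \emph{Bruhat order} on $W\nu$ is generated by the relations $x\prec s_\alpha x$, where $\alpha$ is a positive root and $\langle x,\alpha^\vee\rangle>0$. Its least element is $\nu$. For $\SL_n$, a generating relation exchanges two coordinates of which the larger one stands on the left.

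For $x\in W\nu$ fix a nonzero vector $v_x$ of weight $x$ in the Weyl module of highest weight $\nu$. Let $D_x$ be the $B$-submodule that it generates, a Demazure module. If $x\preceq y$ then $D_y\subset D_x$. For all other $y\in W\nu$, the weight $y$ does not occur in $D_x$. Polo's theorem (\cite{Po}; see \cite[Section 3.1]{vdK} for the dual formulation) says that $D_x$ is the projective cover of the character $x$ among $B$-modules whose weights have length at most $|\nu|$. In other words, for every such module $N$, evaluation at $v_x$ is an isomorphism
\begin{equation}\label{Polo}
\Hom_B(D_x,N)\xrightarrow{\ \sim\ }N_x.
\end{equation}
Restriction from $D_x$ to $D_y$ therefore defines \emph{structure maps}
\begin{equation}\label{StructureMaps}
t_{xy}\colon N_x\to N_y\qquad(x\preceq y).
\end{equation}
They are natural in $N$ and satisfy $t_{yz}t_{xy}=t_{xz}$. Thus $(N_x)_{x\in W\nu}$ is a representation of the poset $W\nu$, that is, a module over its incidence algebra.

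\medskip
We call a family of modules \emph{of finite type} if its members have, in total, finitely many indecomposable summands up to isomorphism. We use two classical results.

\begin{thm}[{\cite[Theorem 3]{St}}]\label{Zigzags}
A bounded double complex of vector spaces is a direct sum of squares and zigzags. In particular, the double complexes supported on a given finite subset of $\ZZ^2$ form a family of finite type.
\end{thm}

\begin{thm}[Kleiner \cite{Kl}]\label{Kleiner}
Let $\Sigma$ be a finite poset. Consider vector spaces equipped with subspaces $Y_x$, $x\in\Sigma$, such that $Y_x\subset Y_y$ for $x\preceq y$. They form a family of finite type if and only if $\Sigma$ has no full subposet of the form
\[
(1,1,1,1),\quad(2,2,2),\quad(1,3,3),\quad(1,2,5),\quad(\mathsf N,4).
\]
Here a number stands for a chain with that many elements, $\mathsf N$ is the poset $a\prec b\succ c\prec d$, and a tuple stands for a disjoint union.
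\end{thm}

\section{Frobenius kernels}\label{Kernels}

Let $F$ denote the $K$-linear Frobenius endomorphism of $G$, $P$ or $X$ given by the $\FF_p$-structure. On $X$ we have $\Fr=F\sigma=\sigma F$, where $\sigma$ is the automorphism induced by the Frobenius of $K$. Hence
\begin{equation}\label{AbsoluteLinear}
\Fr^r_*\eL^P(M)\simeq F^r_*\eL^P(M'),
\end{equation}
where $M'$ is a conjugate of $M$ under a power of the Frobenius of $K$. The module $M'$ has the same weights as $M$. If $M$ is defined over a finite field, then there are only finitely many such $M'$. It therefore suffices to prove our theorems with $F$ in place of $\Fr$.

Let $G_1\subset G$ be the kernel of $F$. The simple $G_1$-modules are the $L(\lambda)$ with $\lambda$ in the set $X_1(T)$ of restricted weights. The simple $G_1T$-modules are the $L(\lambda)\otimes p\eta$ with $\lambda\in X_1(T)$ and $\eta\in X(T)$. Since $p\geq2h-2$, the projective cover of $L(\lambda)$, over $G_1T$ and over $G_1$, is the restriction of a tilting $G$-module $Q(\lambda)$ \cite[II.11.11 and II.E.9]{Ja}. This module is defined over $\FF_p$. For a $P$-module $M$ put
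\[
\hZ_P(M)=\ind_P^{G_1P}M,\qquad \Phi_\lambda(M)=\Hom_{G_1}\bigl(Q(\lambda),\hZ_P(M)\bigr).
\]
We view $\Phi_\lambda(M)$ as a $P$-module through the isomorphism $G_1P/G_1\simeq P$ induced by $F$. Then $\Phi_\lambda$ is an exact endofunctor of the category of $P$-modules, defined over $\FF_p$.

\begin{lem}\label{SplittingLemma}
For every $P$-module $M$ there is an isomorphism of vector bundles
\[
F_*\eL^P(M)\simeq\bigoplus_{\lambda\in X_1(T)}\eL^P(\Phi_\lambda(M))^{\oplus\dim L(\lambda)}.
\]
\end{lem}

\begin{proof}
The morphism $F$ is the projection $G/P\to G/G_1P$ followed by an isomorphism $G/G_1P\simeq G/P$. So $\eE=F_*\eL^P(M)$ is the $G$-equivariant bundle on $G/G_1P$ with fibre $\hZ_P(M)$. The group $G_1$ acts trivially on the base, so $\Dist(G_1)$ acts on $\eE$ by $\Ox$-linear maps. The regular representation of this algebra is $\bigoplus_\lambda Q(\lambda)^{\oplus\dim L(\lambda)}$. Thus
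\[
\eE=\Hom_{G_1}(\Dist(G_1),\eE)\simeq\bigoplus_\lambda\Hom_{G_1}(Q(\lambda),\eE)^{\oplus\dim L(\lambda)}.
\]
The sheaf $\Hom_{G_1}(Q(\lambda),\eE)$ is the image of an idempotent acting on $\eE$, so it is a vector bundle with fibre $\Phi_\lambda(M)$. It is $G/G_1$-equivariant because $Q(\lambda)$ is a $G$-module.
\end{proof}

We call the nonzero modules $\Phi_{\lambda_r}\cdots\Phi_{\lambda_1}(M)$ the \emph{descendants of $M$ of length $r$}. By Lemma \ref{SplittingLemma}, $F^r_*\eL^P(M)$ is a direct sum of bundles attached to these modules. Vector bundles on $X$ satisfy the Krull--Schmidt theorem. So, to prove that the bundles $F^r_*\eL^P(M)$ have finitely many indecomposable summands, it is enough to show that the descendants of $M$ form a family of finite type.

\medskip
To control weights, put $\hZ(\mu)=\hZ_B(\mu)$ and
\[
m(\mu;\lambda,\eta)=[\hZ(\mu):L(\lambda)\otimes p\eta]_{G_1T}.
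\]
The dimension of $\Phi_\lambda(M)_\eta$ is the multiplicity of $L(\lambda)\otimes p\eta$ in $\hZ_P(M)$. As a $G_1T$-module, $\hZ_P(M)=\ind_{P_1T}^{G_1T}M$ embeds in $\ind_{B_1T}^{G_1T}M$, which is filtered by the $\hZ(\mu)$ for the weights $\mu$ of $M$. Therefore
\begin{equation}\label{MultiplicityBound}
\dim\Phi_\lambda(M)_\eta\leq\sum_\mu m(\mu;\lambda,\eta)\dim M_\mu.
\end{equation}
Now let $V$ be a simple $P$-module whose highest weight $\mu$ is restricted for $L_I$. Then $V$ is simple over $P_1T$, so it embeds in $\ind_{B_1T}^{P_1T}\mu$. Hence $\hZ_P(V)$ embeds in $\hZ(\mu)$, and
\begin{equation}\label{SimpleBound}
\dim\Phi_\lambda(V)_\eta\leq m(\mu;\lambda,\eta).
\end{equation}

\section{The weights of Frobenius summands}\label{Weights}

In this section we prove Theorem \ref{WeightThm}. Call a weight $\mu$ \emph{small} if $\|\mu+\rho\|\leq h-1$, and call a module small if all its weights are small. By \eqref{Norms}, the objects of $\cC_J$ are small.

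Suppose that $\lambda\in X_1(T)$ can be written as $\lambda+\rho=\epsilon+p\xi$, where $\epsilon,\xi\in X(T)$ and $\|\epsilon\|\leq h-1$. This expression is unique because $p>2h-2$. For $\alpha\in S$ we have $1\leq\langle\lambda+\rho,\alpha^\vee\rangle\leq p$, which forces $\langle\xi,\alpha^\vee\rangle\in\{0,1\}$. For such $\lambda$ we may thus define $\epsilon(\lambda)$ and $J(\lambda)\subset S$ by
\begin{equation}\label{Expansion}
\lambda+\rho=\epsilon(\lambda)+p\,\omega_{J(\lambda)},\qquad\|\epsilon(\lambda)\|\leq h-1.
\end{equation}

\begin{lem}\label{WeightLemma}
Assume that $m(\mu;\lambda,\eta)\neq0$.
\begin{enumerate}
\item We have $m(w\cdot\mu;\lambda,w\cdot\eta)=m(\mu;\lambda,\eta)$ for all $w\in W$.
\item We have $p\|\eta+\rho\|\leq\|\mu+\rho\|+(p-1)(h-1)$.
\item If $\mu$ is small, then $\lambda$ has an expression \eqref{Expansion}, and
\[
\epsilon(\lambda)\in W(\mu+\rho),\qquad \eta+\rho\in\Pi(\nu_{J(\lambda)}).
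\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathrm{St}=L((p-1)\rho)$. We have $\ch\hZ(\mu)=e^{\mu-(p-1)\rho}\ch\mathrm{St}$ by \cite[II.9.2]{Ja}, so
\begin{equation}\label{Character}
e^{\mu+\rho}\ch\mathrm{St}=\sum_{\lambda',\eta'}m(\mu;\lambda',\eta')\,e^{p(\eta'+\rho)}\ch L(\lambda').
\end{equation}
Applying $w$ to this identity gives the well-known symmetry (1). The identity also shows that $w\lambda+p(\eta+\rho)-(\mu+\rho)$ is a weight of $\mathrm{St}$ for every $w\in W$. Averaging over $W$ we get $\|p(\eta+\rho)-(\mu+\rho)\|\leq(p-1)(h-1)$, which implies (2).

For (3), fix $w\in W$. We use (1) and the strong linkage principle for $G_1T$ \cite[II.9.15]{Ja}. They show that $\lambda+p(w\cdot\eta)+\rho$ is obtained from $w(\mu+\rho)$ by a sequence of affine reflections
\[
\gamma\longmapsto\gamma-(\langle\gamma,\alpha^\vee\rangle-kp)\alpha,
\qquad\alpha>0,\quad k\in\ZZ,\quad\langle\gamma,\alpha^\vee\rangle\geq kp.
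\]
We claim that every term of the sequence has the form $\gamma=\epsilon+p\zeta$ with $\epsilon\in W(\mu+\rho)$ and $\zeta\leq0$. This holds for the first term. The displayed reflection sends $\epsilon+p\zeta$ to
\[
s_\alpha\epsilon+p\bigl(\zeta-(\langle\zeta,\alpha^\vee\rangle-k)\alpha\bigr).
\]
Since $\langle\epsilon,\alpha^\vee\rangle<p$, the inequality $\langle\gamma,\alpha^\vee\rangle\geq kp$ implies that the integer $\langle\zeta,\alpha^\vee\rangle-k$ is nonnegative. The claim follows.

For the last term we obtain $\lambda+\rho=\epsilon+p(\zeta-w\cdot\eta)$. By the uniqueness in \eqref{Expansion}, $\epsilon=\epsilon(\lambda)$ and $\zeta-w\cdot\eta=\omega_{J(\lambda)}$. Hence $w(\eta+\rho)=\nu_{J(\lambda)}+\zeta\leq\nu_{J(\lambda)}$. As $w$ was arbitrary, this proves (3).
\end{proof}

In particular, $\Phi_\lambda$ kills all small modules unless $\lambda$ has an expression \eqref{Expansion}. When applying $\Phi_\lambda$ to small modules we only consider such $\lambda$.

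\begin{proof}[Proof of Theorem \ref{WeightThm}]
For a $P$-module $N$, let $\delta(N)$ be the least integer $\delta\geq0$ such that $\|\mu+\rho\|\leq h-1+\delta$ for all weights $\mu$ of $N$. By \eqref{MultiplicityBound} and Lemma \ref{WeightLemma}(2), we have $\delta(\Phi_\lambda(N))\leq\delta(N)/p$. So there is an $r_0$, depending only on the weights of $M$, such that all descendants of length at least $r_0$ are small. For the trivial module we may take $r_0=0$. By \eqref{MultiplicityBound} and Lemma \ref{WeightLemma}(3), a descendant $\Phi_{\lambda_r}\cdots\Phi_{\lambda_1}(M)$ with $r>r_0$ lies in $\cC_{J(\lambda_r)}$. We conclude by Lemma \ref{SplittingLemma} and \eqref{AbsoluteLinear}.
\end{proof}

With $M$ and $r_0$ as in this proof, let $\cD_J\subset\cC_J$ be the family of descendants of length $r>r_0$ with $J(\lambda_r)=J$. The bound on weights is weakest for $J=\emptyset$, but this case can be handled directly.

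\begin{lem}\label{RegularLemma}
If $M$ is defined over a finite field, then $\cD_\emptyset$ contains finitely many isomorphism classes.
\end{lem}

\begin{proof}
Suppose that $N\in\cC_J$, $J(\lambda)=\emptyset$ and $\Phi_\lambda(N)\neq0$. By Lemma \ref{WeightLemma}(3), $\lambda+\rho=\epsilon(\lambda)$ is conjugate to $\mu+\rho$ for some weight $\mu$ of $N$. Hence $\lambda+\rho\leq\nu_J$, that is, $\lambda+\omega_J\leq0$. Both summands are dominant, so $\lambda=0$ and $J=\emptyset$. By induction, every member of $\cD_\emptyset$ has the form $\Phi_0^k(N)$, where $k\geq0$ and $N$ is one of the finitely many descendants of length $r_0+1$.

For a small module $N$ put $a(N)=\sum_{w\in W}\dim N_{w\cdot0}$. Since $\epsilon(0)=\rho$, only the weights in $W\cdot0$ contribute to \eqref{MultiplicityBound} when $\lambda=0$. It follows that $\dim\Phi_0(N)\leq a(N)\dim\mathrm{St}$. Moreover,
\[
m(u\cdot0;0,w\cdot0)=m(w^{-1}u\cdot0;0,0)=\delta_{u,w},
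\]
because all weights of $\hZ(w^{-1}u\cdot0)$ are less than $0$ if $u\neq w$. Thus $a(\Phi_0(N))\leq a(N)$.

The members of $\cD_\emptyset$ therefore have bounded dimension and bounded weights, and they are defined over one finite field. Such a module is determined by its character and by the matrices, over that field, of finitely many divided powers of root vectors. There are finitely many possibilities.
\end{proof}

\section{A finiteness criterion}\label{Criterion}

Fix $J\subset S$. Call $x\in\Pi(\nu_J)$ \emph{admissible} if $\langle x,\alpha^\vee\rangle>0$ for all $\alpha\in I$. In this case let $V_x$ be the simple $P$-module of highest weight $x-\rho$. By \eqref{Norms}, this weight lies in the lowest alcove for $L_I$. So $V_x$ is both a Weyl module and an induced module for $L_I$, and all objects of $\cC_J$ are semisimple over $L_I$ \cite[II.4.13 and II.5.6]{Ja}.

Every simple object of $\cC_J$ is some $V_x$. For such $x$, let $E_x$ be the largest quotient of
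\[
\Dist(P)\otimes_{\Dist(L_I)}V_x=\Dist(U_I)\otimes V_x
\]
whose weights lie in $\Pi(\nu_J)-\rho$. It is a finite dimensional $P$-module, and
\[
\Hom_P(E_x,N)=\Hom_{L_I}(V_x,N)\qquad(N\in\cC_J).
\]
Thus $E_x$ is the projective cover of $V_x$ in $\cC_J$.

For a dominant weight $\nu\in\Pi(\nu_J)$, let $E(J,\nu)$ be the direct sum of those $E_x$ with $x\in W\nu$. We define the \emph{linkage algebra} and the corresponding exact functor by
\[
A(J,\nu)=\End_P(E(J,\nu)),\qquad e_\nu N=\Hom_P(E(J,\nu),N).
\]
Then $e_\nu N$ is a right $A(J,\nu)$-module.

\begin{lem}\label{FactorizationLemma}
Let $\cD$ be a family of objects of $\cC_J$, and let $\nu$ be the dominant conjugate of $\epsilon(\lambda)$. If $\nu\notin\Pi(\nu_J)$, then $\Phi_\lambda$ vanishes on $\cC_J$. If $\nu\in\Pi(\nu_J)$ and $e_\nu\cD$ is of finite type, then $\Phi_\lambda(\cD)$ is of finite type.
\end{lem}

\begin{proof}
By \eqref{SimpleBound} and Lemma \ref{WeightLemma}(3), $\Phi_\lambda(V_x)=0$ unless $x\in W\nu$. This gives the first assertion. For the second, write $E=E(J,\nu)$ and $A=A(J,\nu)$, and consider the evaluation map
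\[
e_\nu N\otimes_AE\longrightarrow N\qquad(N\in\cC_J).
\]
It becomes an isomorphism after applying $e_\nu$. So its kernel and cokernel have no composition factors $V_x$ with $x\in W\nu$, and they are killed by the exact functor $\Phi_\lambda$. Therefore $\Phi_\lambda(N)\simeq\Phi_\lambda(e_\nu N\otimes_AE)$, and the right hand side is an additive functor of $e_\nu N$.
\end{proof}

\begin{thm}\label{CriterionThm}
Assume that $A(J,\nu)$ has finite representation type for all $J\neq\emptyset$ and all dominant $\nu\in\Pi(\nu_J)$. Then $\eL^P(M)$ has finite $F$-type for every $P$-module $M$ defined over a finite field.
\end{thm}

\begin{proof}
There are finitely many descendants of length at most $r_0+1$. All others belong to the finitely many families $\Phi_\lambda(\cD_J)$. These are of finite type by Lemma \ref{RegularLemma} if $J=\emptyset$, and by Lemma \ref{FactorizationLemma} otherwise.
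\end{proof}

The linkage algebra of the extreme orbit can be described in terms of the Bruhat order.

\begin{lem}\label{BruhatLemma}
The category of $A(J,\nu_J)$-modules is a full subcategory, closed under direct summands, of the category of those representations of the poset $W\nu_J$ that vanish at all inadmissible elements. The module $e_{\nu_J}N$ corresponds to the representation \eqref{StructureMaps} attached to the $B$-module $N\otimes\rho$.
\end{lem}

\begin{proof}
For $N\in\cC_J$ and $x\in W\nu_J$ put $N[x]=N_{x-\rho}$. By \eqref{Norms}, the isomorphism \eqref{Polo} applies to $N\otimes\rho$. So we have natural maps $t_{xy}\colon N[x]\to N[y]$ for $x\preceq y$.

Suppose that $x$ is not admissible, say $\langle x,\alpha^\vee\rangle\leq0$ with $\alpha\in I$. If $x-\rho$ were a weight of $N$, then so would be $s_\alpha(x-\rho)$. But $s_\alpha(x-\rho)+\rho=s_\alpha x+\alpha$ is longer than $x$, contrary to \eqref{Norms}. Hence $N[x]=0$.

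Suppose that $x$ is admissible. Then $|x+k\alpha|>|x|$ for every positive root $\alpha$ of $L_I$ and every $k>0$. So $N[x]$ consists of highest weight vectors for $L_I$, and $N[x]=\Hom_{L_I}(V_x,N)$. It follows that
\[
e_{\nu_J}N=\bigoplus_{x\in W\nu_J}N[x].
\]
By Yoneda's lemma, the maps $t_{xy}$ define a homomorphism from the incidence algebra of $W\nu_J$ to the endomorphism algebra of the functor $e_{\nu_J}$, which is $A(J,\nu_J)^{\mathrm{op}}$. It kills the idempotents of the inadmissible elements.

It remains to see that this homomorphism is surjective. The $P$-module $E_x$ is generated by a highest weight vector $v\in E_x[x]$ for $L_I$, so $v$ generates it already over $B$. By \eqref{Polo}, $E_x\otimes\rho$ is a quotient of $D_x$. Thus $\Hom_P(E_y,E_x)=E_x[y]$ is spanned by $t_{xy}(v)$ if $x\preceq y$, and is zero otherwise.
\end{proof}

\section{The Grassmannian $\Gr(3,n)$}\label{Grassmannian}

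In this section we prove Theorem \ref{GrassmannianThm}. Let $G=\SL_n$, so that $h=n$, and let $L_I$ have blocks of sizes $3$ and $n-3$. Fix a nonempty subset $J\subset S=\{1,\dots,n-1\}$.

We take $\rho=(n,\dots,2,1)$ and $\omega_j=(1^j,0^{n-j})$. The set of coordinates of $\nu_J$ is then $\{1,\dots,n-|J|\}$. We represent elements of $\Pi(\nu_J)$ by integer vectors with the same coordinate sum as $\nu_J$, so their coordinates lie in $[1,n-|J|]$. Such a vector
\[
x=(x_1,x_2,x_3\mid x_4,\dots,x_n)
\]
is admissible exactly when both of its parts are strictly decreasing.

Let $\nu\in\Pi(\nu_J)$ be a dominant weight whose orbit contains an admissible vector. No value occurs more than twice in $\nu$. Let $d$ be the number of values that occur twice. Each of them occurs once in each part of an admissible vector, so $d\leq3$. All $n$ coordinates lie in $[1,n-1]$, so $d\geq1$, and exactly $d-1$ integers of this interval are omitted. We treat the three values of $d$ in turn.

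\begin{lem}\label{OneDouble}
If $d=1$, then $A(J,\nu)$ has finite representation type.
\end{lem}

\begin{proof}
The coordinates of $\nu$ are $1,\dots,n-1$, with one value $c$ repeated. This forces $|J|=1$, and comparing coordinate sums gives $\nu=\nu_J$. By Lemma \ref{BruhatLemma}, it suffices to consider representations $Y$ of the poset $W\nu$ that vanish at the inadmissible elements.

The admissible elements are the vectors $x(u,v)$ whose first part consists of $u$, $v$ and $c$, where $u<v$ lie in $[1,n-1]\setminus\{c\}$. Every structure map is a composition of structure maps attached to transpositions, and such a map can be nonzero only if both its ends are admissible. A transposition with this property exchanges a value $s$ in the first part with a value $s'<s$ in the second, and neither value is $c$. Both parts remain decreasing, so no coordinate lies strictly between $s'$ and $s$. Hence $s'=s-1$.

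Put $Y^{u,v}=Y_{x(u,v)}$ when $x(u,v)$ is defined, and $Y^{u,v}=0$ for all other $(u,v)\in\ZZ^2$. We have shown that the structure maps of $Y$ are generated by
\[
\partial_1\colon Y^{u,v}\to Y^{u-1,v},\qquad\partial_2\colon Y^{u,v}\to Y^{u,v-1}.
\]
We claim that these form a double complex. Below we display only the coordinates that move.

If all three spaces involved in a composition $\partial_i^2$ correspond to admissible vectors, then $\partial_i^2$ equals the composition of structure maps along
\[
(s\mid s-1,s-2)\prec(s\mid s-2,s-1)\prec(s-2\mid s,s-1).
\]
The middle term is not admissible, so $\partial_i^2=0$.

Next suppose that $x(u,v)$ and $x(u-1,v-1)$ are both defined. If $v>u+1$, then $\partial_1\partial_2$ and $\partial_2\partial_1$ both equal the structure map between these elements. If $v=u+1$, then $\partial_1\partial_2$ factors through $Y^{u,u}=0$, while $\partial_2\partial_1$ equals the composition along
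\[
(u+1,u\mid u-1)\prec(u,u+1\mid u-1)\prec(u,u-1\mid u+1).
\]
Again the middle term is not admissible. Thus $\partial_1\partial_2=\partial_2\partial_1$ in all cases, and the lemma follows from Theorem \ref{Zigzags}.
\end{proof}

For $d=2$, the weight bound enters through the following observation.

\begin{lem}\label{GapLemma}
Assume that $d=2$. Let $c_1<c_2$ be the repeated values, and let $g\in[1,n-1]$ be the omitted one. Then $g$ does not lie between $c_1$ and $c_2$.
\end{lem}

\begin{proof}
If $|J|\geq2$, then $g=n-1$. If $|J|=1$, let $c$ be the repeated coordinate of $\nu_J$. Comparing coordinate sums gives $c=c_1+c_2-g$. By \eqref{Norms},
\[
0\leq c^2-(c_1^2+c_2^2-g^2)=2(g-c_1)(g-c_2).\qedhere
\]
\end{proof}

\begin{lem}\label{TwoDoubles}
If $d=2$, then $A(J,\nu)$ has finite representation type.
\end{lem}

\begin{proof}
The admissible elements of $W\nu$ are the vectors $x(u)$ whose first part consists of $u$, $c_1$ and $c_2$, where $u$ runs over
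\[
\Omega=\{1,\dots,n-1\}\setminus\{c_1,c_2,g\}.
\]
Let $x=x(u)$ and $y=x(u')$ label simple objects of $\cC_J$, and put $k=u-u'$. We bound $\dim\Hom_P(E_y,E_x)=[E_x:V_y]$.

The group $U_I$ is the vector group $\mathfrak n=\Hom(K^3,K^{n-3})$. The centre of $L_I$ grades $\Dist(U_I)\otimes V_x$, and $V_y$ can occur only in degree $k$. So $[E_x:V_y]$ is $0$ for $k<0$ and $1$ for $k=0$.

Let $k>0$. Since $k<p$, the degree $k$ part of $\Dist(U_I)$ is $\Sym^k\mathfrak n$, which is a direct summand of $\mathfrak n^{\otimes k}$. As $E_x$ is semisimple over $L_I$, we get
\[
[E_x:V_y]\leq\dim\Hom_{L_I}(\Sym^k\mathfrak n\otimes V_x,V_y).
\]
All modules on the right are tilting, so this dimension is the same as in characteristic zero. Write $x-\rho=(a\mid b)$ and $y-\rho=(a'\mid b')$, and add a constant to all coordinates so that $a,a',b,b'$ are partitions. The Cauchy formula and the Littlewood--Richardson rule give
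\begin{equation}\label{SkewBound}
[E_x:V_y]\leq\langle s_{a/a'},s_{b'/b}\rangle,
\end{equation}
where the right hand side is the Hall inner product of skew Schur functions.

Each of the two skew shapes arises from changing one entry of a strictly decreasing sequence and reordering. So each is a ribbon with $k$ boxes \cite[I.1, Example 8]{Ma}. The row lengths of $a/a'$ are the lengths of the segments into which $c_1$ and $c_2$ cut the interval $[u',u]$. The row lengths of $b'/b$ are the lengths of the segments into which all the integers other than $g$ cut it. Recall that if $s_\kappa$ occurs in a skew Schur function, then $\kappa$ has no more rows and no more columns than the skew shape, and $\kappa_1$ is at least the length of each of its rows.

We claim that the right hand side of \eqref{SkewBound} is at most $1$, and that it vanishes unless $u'$ and $u$ are consecutive elements of $\Omega$. Suppose that $s_\kappa$ occurs in both $s_{a/a'}$ and $s_{b'/b}$.

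If $g\notin[u',u]$, then $b'/b$ is a column, so $\kappa=(1^k)$. Then all rows of $a/a'$ have length one. This means that every integer strictly between $u'$ and $u$ is $c_1$ or $c_2$. Both shapes are columns, and the inner product is $1$.

If $g\in[u',u]$, then $b'/b$ has two columns. Hence $\kappa_1\leq2$, and all rows of $a/a'$ have length at most two. Among the segments cut out by $c_1$ and $c_2$, consider the one containing $g$. It contains $g$ in its interior, so it has length two. By Lemma \ref{GapLemma} it is the first or the last segment. Therefore $g=u'+1$ or $g=u-1$. It follows that $b'/b$ is the hook $(2,1^{k-2})$ or its rotation by $180^\circ$, so $s_{b'/b}=s_{(2,1^{k-2})}$. Now $\kappa$ has $k-1$ rows, so $a/a'$ has at least $k-1$ rows. This means that every integer strictly between $u'$ and $u$ is $g$, $c_1$ or $c_2$. The two ribbons are then equal, and the inner product is $1$. The claim is proved.

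By the claim, $A(J,\nu)$ is a quotient of the path algebra of a linearly oriented quiver of type $A$. So it has finite representation type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GrassmannianThm}]
We check the hypothesis of Theorem \ref{CriterionThm}. If $W\nu$ has no admissible element, then $A(J,\nu)=0$. The cases $d=1$ and $d=2$ are Lemmas \ref{OneDouble} and \ref{TwoDoubles}. If $d=3$, then $W\nu$ has exactly one admissible element $x$. The grading by the centre of $L_I$ shows that $V_x$ occurs only once in $\Dist(U_I)\otimes V_x$, so $A(J,\nu)$ has dimension at most one. Finally, every line bundle on $X$ comes from a character of $P$, and characters are defined over $\FF_p$.
\end{proof}

\section{The flag varieties of $\SL_4$}\label{SL4}

In this section we prove Theorem \ref{SL4Thm}. Instead of controlling all modules over the linkage algebras, we restrict the modules that actually occur. The first lemma holds for every $G$. Its use of the Steinberg weight is dual to that in \cite[Lemma 6.1]{R1}.

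\begin{lem}\label{SurjectivityLemma}
Let $P=B$, let $M$ be a dominant character, and let $N\in\cD_J$. Then the structure map $N[\nu_J]\to N[x]$ is surjective for every $x\in W\nu_J$.
\end{lem}

\begin{proof}
Let $r$ be the length of the descendant $N$. The line bundle $\eL^B(M\otimes\rho)$ is globally generated, so $\eL^B(M\otimes p^r\rho)$ is a quotient of a sum of copies of $\eL^B((p^r-1)\rho)$. By the theorem of Andersen and Haboush \cite{An,Hab}, the bundle $F^r_*\eL^B((p^r-1)\rho)$ is trivial. The projection formula now shows that $F^r_*\eL^B(M)\otimes\eL^B(\rho)$ is globally generated. Hence so is its summand $\eL^B(N\otimes\rho)$.

Thus the $B$-module $N\otimes\rho$ is a quotient of the $G$-module $H=\ind_B^G(N\otimes\rho)$. The latter is filtered by submodules of the $\ind_B^G\gamma$ with $\gamma\in\Pi(\nu_J)$, so its weights lie in $\Pi(\nu_J)$. Every vector in $H_{\nu_J}$ is therefore the image of $v_{\nu_J}$ under a $G$-linear map from the Weyl module. It follows that the structure map $H_{\nu_J}\to H_{w\nu_J}$ is a nonzero multiple of the action of a representative of $w$. So it is bijective, and the lemma follows by naturality.
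\end{proof}

From now on $G=\SL_4$ and $P=B$. We write weights as strings of four digits, with $\rho=3210$. The dominant elements of the sets $\Pi(\nu_J)$ are as follows.
\begin{equation}\label{Table}
\begin{array}{c|c|c}
J&\nu_J&\text{other dominant weights in }\Pi(\nu_J)\\\hline
\emptyset&3210&3111,\ 2220,\ 2211\\
\{1\}&2210&2111\\
\{2\}&2110&1111\\
\{3\}&2100&1110\\
|J|\geq2&1110,\ 1100,\ 1000\text{ or }0000&\text{none}
\end{array}
\end{equation}

\begin{lem}\label{KleinerLemma}
If $M$ is a dominant character and $J\neq\emptyset$, then $e_{\nu_J}\cD_J$ is of finite type.
\end{lem}

\begin{proof}
Let $N\in\cD_J$. By Lemmas \ref{BruhatLemma} and \ref{SurjectivityLemma}, the module $e_{\nu_J}N$ is determined, compatibly with direct sums, by the space $N[\nu_J]$ and its subspaces $\ker(N[\nu_J]\to N[x])$. It remains to check the condition of Theorem \ref{Kleiner} for the poset $W\nu_J$. For $|J|\geq2$ this poset has no three pairwise incomparable elements, so the condition holds.

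For the other cases, define the \emph{degree} of an element of a poset as the number of elements incomparable with it. Each of $(1,3,3)$, $(1,2,5)$ and $(\mathsf N,4)$ has an element of degree at least six, and $(2,2,2)$ has six elements of degree four.

Label an element of the orbit of $2110$ by the positions $(i,j)$ of its digits $2$ and $0$. Then $(i,j)\preceq(i',j')$ if and only if $i\leq i'$ and $j\geq j'$. The elements $(1,2)$, $(2,1)$, $(3,4)$, $(4,3)$ have degree four, and all others have degree at most two. This excludes the last four posets on Kleiner's list. It also excludes $(1,1,1,1)$, because $(1,2)\prec(2,1)$.

Label an element of the orbit of $2100$ by $(i,j,k)$, where $i$ is the position of the digit $2$ and $j<k$ are the positions of the nonzero digits. The order is then componentwise. The elements $2001$ and $1002$ have degree four, and all others have degree at most three. This again excludes the last four posets. Finally, the orbit is covered by three chains,
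\begin{gather*}
2100\prec1200\prec1020\prec1002\prec0102\prec0012,\\
2010\prec2001\prec0201\prec0021,\qquad0210\prec0120,
\end{gather*}
so it does not contain $(1,1,1,1)$. The orbit of $2210$ is isomorphic to that of $2100$ by the diagram automorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SL4Thm}]
For the projection $\pi\colon G/B\to X$ we have $\Fr^r_*\eL=\pi_*\Fr^r_*\pi^*\eL$. So we may assume that $X=G/B$ and that the line bundle comes from a dominant character $M$. As in the proof of Theorem \ref{CriterionThm}, we must show that all the families $\Phi_\lambda(\cD_J)$ are of finite type.

This holds for $J=\emptyset$ by Lemma \ref{RegularLemma}. For $J\neq\emptyset$, let $\nu$ be the dominant conjugate of $\epsilon(\lambda)$. By Lemmas \ref{FactorizationLemma} and \ref{KleinerLemma}, it holds if $\nu\notin\Pi(\nu_J)$ or $\nu=\nu_J$. It also holds if $J=\{2\}$ and $\nu=1111$, because then $A(J,\nu)=K$. By \eqref{Table}, the only remaining cases are
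\begin{equation}\label{Remaining}
(J,\nu)=(\{1\},2111)\qquad\text{and}\qquad(J,\nu)=(\{3\},1110).
\end{equation}

We finish by showing that $\cD_{\{1\}}$ and $\cD_{\{3\}}$ are themselves of finite type. Apart from finitely many modules of length $r_0+1$, their members lie in the families $\Phi_{\lambda'}(\cD_{J'})$, where $J'$ is arbitrary and $J(\lambda')$ is $\{1\}$ or $\{3\}$. The coordinates of $\lambda'+\rho$ are strictly decreasing. So \eqref{Expansion} shows that $\epsilon(\lambda')$ has at least three distinct coordinates. The weights in \eqref{Remaining} have only two. Hence these families $\Phi_{\lambda'}(\cD_{J'})$ are among those already shown to be of finite type.
\end{proof}

\end{document}
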